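# Oda's Conjecture Implies a Bounded Form of Ewald's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oda's conjecture asserts that smooth lattice polytopes are normal. Ewald's conjecture asserts that every smooth Fano polytope is mapped into the cube $[-1,1]^n$ by an integer matrix of determinant $\pm1$. We show that the first conjecture implies the second with the cube $[-4,4]^n$ and a matrix of odd determinant. There is an analogue for every prime, again with a constant independent of $n$. The proof constructs smooth polytopes from the lattice points of a smooth polytope in one congruence class. Neither conjecture is proved here.

## 1. Introduction

Two old open questions concern the lattice points of smooth polytopes, that is, the sections of ample line bundles on smooth projective toric varieties. The first goes back to Oda.

**Conjecture** [Od]**:** If $Q$ is a smooth lattice polytope, then every lattice point of $kQ$ is a sum of $k$ lattice points of $Q$.

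For the second, let $P$ be a smooth polytope with respect to a lattice $M\cong\mathbb Z^n$, with the origin in its interior. Put
$$E(P)=P\cap(-P)\cap M.$$
One calls $P$ *monotone* if all its facets have lattice distance one from the origin. Monotone polytopes are the polars of smooth Fano polytopes.

**Conjecture** [Ew]**:** If $P$ is monotone, then $E(P)$ contains a basis of $M$.

Nill has conjectured the same without assuming that $P$ is monotone (see [CPS]).

Oda's conjecture is known in dimension three (see [CL] and the work of Michałek used there), for monotone polytopes up to dimension nine [CP], and when all edges have length at least $2n(n+1)$ [HH]. Ewald's conjecture has been verified up to dimension seven [Ob] and proved for deeply monotone polytopes [CPS]. The closest earlier link between the two is due to Crespo, Pelayo and Santos [CPS]. They show that Oda's conjecture makes monotone polytopes *neat*, which lets Ewald conditions pass from base and fibre to a bundle. Their argument needs a bundle structure and assumes an Ewald condition on the pieces.

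We prove an implication which applies to every $P$. If Oda's conjecture holds, then

- $E(4P)$ generates a sublattice of odd index, and so does $E(P)$ if all edges of $P$ have length at least $5$;
- for every facet at distance one, $E(8P)$ contains a point on which its primitive normal takes the value $1$;
- for every prime $p$, the set $E(k_pP)$ spans $M/pM$, where $k_p$ depends on $p$ alone.

This falls short of settling either conjecture. The conclusions are conditional, the factor is $4$ rather than $1$, and we do not obtain a basis. The underlying construction is unconditional. In particular, any $P$ for which $E(4P)$ lies in a hyperplane yields an explicit counterexample to Oda's conjecture of the same dimension.

A point of $E(P)$ is a decomposition $0=m+(-m)$. Normality of $P$ says nothing about such decompositions, because $0=0+0$ is always available. We exclude this trivial solution by keeping only the lattice points in a nonzero class modulo a sublattice of prime index. Geometrically this is a quotient by a cyclic group, which creates singularities. We show that the room needed to resolve them does not grow with the dimension.

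**Overview:** Section 2 fixes notation and describes the faces along which the singularities occur. Section 3 constructs the smooth polytopes, first globally and then case by case for the local models. Section 4 contains the theorem and its proof.

## 2. The setup

For toric geometry we refer to [CLS]. Throughout, $n\ge2$ and $N=\operatorname{Hom}(M,\mathbb Z)$.

### 2.1. Generalities on smooth polytopes

Let $\Lambda$ be a translate of a lattice of rank $q$, and let $R$ be a $q$-dimensional pointed polyhedron in its affine span. We call $R$ *smooth with respect to $\Lambda$* if near each vertex it is defined by $q$ inequalities $f_1,\dots,f_q\ge0$ such that $(f_1,\dots,f_q)$ maps $\Lambda$ bijectively onto $\mathbb Z^q$. We call such affine functions *coordinates* on $\Lambda$. The vertices of $R$ then lie in $\Lambda$.

We use Oda's conjecture only in degree two:

$(\mathrm O_n)$ *If $Q\subset\mathbb R^n$ is a smooth polytope with respect to $\mathbb Z^n$, then every point of $2Q\cap\mathbb Z^n$ is a sum of two points of $Q\cap\mathbb Z^n$.*

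The usual Cayley construction extends this to pairs.

**Lemma 2.1:** *Assume $(\mathrm O_{q+1})$. Let $\Lambda,\Lambda'$ be translates of one lattice of rank $q$. Let $Q,Q'$ be polytopes with the same normal fan which are smooth with respect to $\Lambda,\Lambda'$ respectively. Then*
$$(Q+Q')\cap(\Lambda+\Lambda')=(Q\cap\Lambda)+(Q'\cap\Lambda').$$

*Proof.* After translation, $\Lambda=\Lambda'=\mathbb Z^q$. Write $Q=\{l_i+c_i\ge0\}$ and $Q'=\{l_i+c_i'\ge0\}$ with primitive facet normals $l_i$, and put
$$C=\{(x,t): 0\le t\le1,\ l_i(x)+(1-t)c_i+tc_i'\ge0\text{ for all }i\}.$$
The fans agree, so the slice of $C$ at height $t$ is $(1-t)Q+tQ'$. Hence the vertices of $C$ are those of $Q\times\{0\}$ and $Q'\times\{1\}$. At each of them the tight inequalities are coordinates on $\mathbb Z^{q+1}$, so $C$ is smooth. For a lattice point $u\in Q+Q'$, apply $(\mathrm O_{q+1})$ to $(u,1)\in2C$. $\square$

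Now let $P\subset M_{\mathbb R}$ be a smooth polytope with facets $F_1,\dots,F_r$. We write
$$P=\{s_1,\dots,s_r\ge0\},\qquad s_i=l_i+c_i,$$
with $l_i\in N$ primitive and $c_i\in\mathbb Z$. For a vertex $v$ let $I_v=\{i: v\in F_i\}$. The $s_i$ with $i\in I_v$ are coordinates on $M$. The basis $(e_i^v)_{i\in I_v}$ dual to $(l_i)_{i\in I_v}$ consists of the primitive edge directions at $v$. Lengths of edges are lattice lengths.

**Lemma 2.2:** *Suppose that all edges of $P$ have length at least $k$. Then at every vertex each $s_i$ is either $0$ or at least $k$.*

*Proof.* From a vertex outside $F_i$, follow an edge path to $F_i$ along which $s_i$ decreases. The last edge joins some $w+\ell e_i^w$ to a vertex $w\in F_i$, where $\ell\ge k$. So the initial value of $s_i$ is at least $\ell$. $\square$

### 2.2. Method of construction

Fix a prime $p$ and $\nu\in N\setminus pN$. For $g\in\mathbb Z/p$ put
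$$M_g=\{m\in M:\nu(m)\equiv g \bmod p\}.$$
We want to cut $P$ down to polytopes which are smooth with respect to $M_1$ and $M_{-1}$ and which still contain the origin. The cuts are made along the following faces.

**Definition 2.3:** The *type* of a vertex $v$ is the unique vector $a\in\{0,\dots,p-1\}^r$ supported in $I_v$ such that
$$\nu\equiv\sum_i a_il_i \pmod{pN}.$$
For a type $a$ with support $S_a$ we put
$$h_a=\sum_{i\in S_a}s_i,\qquad F_a=P\cap\{h_a=0\},\qquad \gamma_a=\sum_i a_ic_i.$$

Each $S_a$ is nonempty because $\nu\notin pN$. If a vertex $w$ lies on $F_a$, then $S_a\subset I_w$, so $w$ has type $a$. Thus every vertex lies on exactly one $F_a$. These faces correspond to the components of the fixed locus of the group of order $p$ defined by $\nu$.

Suppose that all edges have length at least $k$. By Lemma 2.2, $h_a\ge k$ at every vertex outside $F_a$. Checking at the vertices gives
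$$h_a+h_{a'}\ge k\quad\text{on }P\qquad(a\ne a').\tag{1}$$

Write $s_{S_a}=(s_i)_{i\in S_a}$. On $M$ we have $\nu\equiv\sum a_is_i-\gamma_a \pmod p$. Hence $m\in M$ lies in $M_g$ exactly when $s_{S_a}(m)$ lies in
$$\Lambda_{a,g}=\Big\{x\in\mathbb Z^{S_a}:\ \sum_i a_ix_i\equiv g+\gamma_a \bmod p\Big\}.$$

For a nonnegative vector $x$, let $|x|$ be the sum of its entries.

**Definition 2.4:** A *local model of depth at most $d$* for $(a,g)$ is a polyhedron $R\subset\mathbb R^{S_a}_{\ge0}$ which is smooth with respect to $\Lambda_{a,g}$ and contains every $x\ge0$ with $|x|\ge d$.

Near a point with $|x|>d\ge0$, such an $R$ agrees with the orthant. So all its vertices satisfy $|x|\le d$.

## 3. Smooth polytopes in a congruence class

We first show that local models can be inserted simultaneously. Cutting a smooth polytope along a face is the chiseling used by Bruns [Br]. Here the lattice changes as well.

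**Proposition 3.1:** *Suppose that all edges of $P$ have length at least $k>2d$. Fix $g$, and for every type $a$ let $R_a$ be a local model of depth at most $d$ for $(a,g)$. Then*
$$Q=\{m\in P:\ s_{S_a}(m)\in R_a\text{ for all }a\}$$
*is a smooth $n$-dimensional polytope with respect to $M_g$. Its normal fan depends only on $P$, $\nu$ and the normal fans of the $R_a$.*

*Proof.* Put $U_a=P\cap\{h_a\le d\}$. By (1) these sets are pairwise disjoint. Near a point of $P\setminus U_a$, the condition $s_{S_a}\in R_a$ follows from the inequalities of $P$.

For a vertex $v$ of type $a$ put
$$C_v=\{m:\ s_i(m)\ge0\text{ for }i\in I_v\setminus S_a,\ \ s_{S_a}(m)\in R_a\}.$$
In the coordinates $(s_i)_{i\in I_v}$ we have
$$C_v=\mathbb R_{\ge0}^{I_v\setminus S_a}\times R_a,\qquad M_g=\mathbb Z^{I_v\setminus S_a}\times\Lambda_{a,g}.$$
So $C_v$ is smooth with respect to $M_g$. The first paragraph gives:

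$(*)$ If $w\in U_a$ and every facet of $P$ through $w$ contains $v$, then $Q$ and $C_v$ agree near $w$.

Let $w$ be a vertex of $C_v$. Then $w=v+\sum_{i\in S_a}x_ie_i^v$ with $x\geq 0$ and $|x|\le d<k$. Thus $w$ is a convex combination of $v$ and the points $v+ke_i^v\in P$, with positive weight on $v$. It follows that $w\in U_a$ and that every facet through $w$ contains $v$. By $(*)$, $w$ is a vertex of $Q$ with the same tangent cone. In particular $Q$ has dimension $n$.

Conversely, let $w$ be a vertex of $Q$. If $w$ lay in no $U_a$, it would be a vertex of $P$. This is impossible, because every vertex of $P$ lies on some $F_a$. So $w\in U_a$ for some $a$.

Let $G$ be the smallest face of $P$ containing $w$. We have $h_a(w)<k$, while $h_a\ge k$ at all vertices outside $F_a$. Hence $G$ has a vertex $v$ of type $a$. Every facet through $w$ contains $G$, and therefore $v$. By $(*)$, $w$ is a vertex of $C_v$.

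The vertices and tangent cones of $Q$ are therefore exactly those of the $C_v$. Both assertions follow. $\square$

It remains to find local models whose depth is bounded independently of $|S_a|$.

### 3.1. $p=2$

Here $a_i=1$ for all $i\in S_a$, so $\gamma_a=h_a(0)$. For a positive integer $\delta\equiv g+\gamma_a\pmod 2$ take
$$R(\delta)=\{x\ge0:\ |x|\ge\delta\}.\tag{2}$$
Its vertices are the unit vectors multiplied by $\delta$. At the $j$-th vertex it is defined by the functions $x_i$ for $i\ne j$ and $(|x|-\delta)/2$, which are coordinates on $\Lambda_{a,g}$. Thus $R(\delta)$ is a local model of depth at most $\delta$.

If $|S_a|=1$ and $g+\gamma_a$ is even, the same holds for $\delta=0$.

### 3.2. $p\ge3$

We resolve a single singularity of dimension $p-1$ and then split its coordinates into blocks. The second step is the simplicial wedge construction (compare [BBCG]).

For $e\in\mathbb Z/p$ let
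$$\Gamma_e=\Big\{y\in\mathbb Z^{p-1}:\ \sum_{b=1}^{p-1}b\,y_b\equiv e \bmod p\Big\}.$$
Let $\sigma$ be the cone spanned by the functions $y_1,\dots,y_{p-1}$, taken with respect to the dual lattice of $\Gamma_0$. Omitting any one coordinate maps $\Gamma_0$ onto $\mathbb Z^{p-2}$. Hence the $y_b$ are primitive and all proper faces of $\sigma$ are smooth.

By toric resolution of singularities [CLS, Theorem 11.1.9], every fan has a smooth projective refinement which retains its smooth cones. Choose such a refinement $\Sigma$ of $\sigma$. Its new primitive ray generators $\lambda$ lie in the interior of $\sigma$, so they are linear forms with strictly positive coefficients.

By projectivity there is a polyhedron with normal fan $\Sigma$. After a translation it has the form
$$\{y\ge0:\ \lambda(y)\ge\beta_\lambda\text{ for all }\lambda\}.$$
Since $\Sigma$ is simplicial, small changes of the $\beta_\lambda$ preserve the normal fan.

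The set $\lambda(\Gamma_e)$ is a translate of $\mathbb Z$. Choose $\beta_{\lambda,e}\in\lambda(\Gamma_e)$ within distance one of $t\beta_\lambda$. For sufficiently large $t$, all $p$ polyhedra
$$T_e=\{y\ge0:\ \lambda(y)\ge\beta_{\lambda,e}\text{ for all }\lambda\}$$
have normal fan $\Sigma$. The functions $y_b$ and $\lambda-\beta_{\lambda,e}$ are integral on $\Gamma_e$. Since $\Sigma$ is smooth, those vanishing at a given vertex are coordinates on $\Gamma_e$.

The forms $\lambda$ are positive, so there is an integer $d_p$ such that every $T_e$ contains all $y\ge0$ with $|y|\ge d_p$. These choices depend only on $p$.

**Lemma 3.2:** *For every type $a$ and every $g$ there is a local model $R_{a,g}$ of depth at most $d_p$, whose normal fan is independent of $g$.*

*Proof.* Put $e=g+\gamma_a$. Divide $S_a$ into the blocks $\{i:a_i=b\}$, some of which may be empty. Define
$$\pi(x)_b=\sum_{a_i=b}x_i,\qquad R_{a,g}=\{x\ge0:\ \pi(x)\in T_e\}.$$
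Since $|\pi(x)|=|x|$, the depth condition holds.

Let $\xi$ be a vertex of $R_{a,g}$ and put $\eta=\pi(\xi)$. Each block contains at most one positive entry of $\xi$. Otherwise we could vary two entries in both directions while keeping their sum fixed.

Moreover, $\eta$ is a vertex of $T_e$. Indeed, on a segment in $T_e$ with midpoint $\eta$, the zero entries of $\eta$ remain zero. Such a segment would lift to one with midpoint $\xi$.

Conversely, let $\eta$ be a vertex of $T_e$ which vanishes on the empty blocks. Lift it to $\xi$ by placing each positive entry $\eta_b$ at one index of block $b$. Near $\xi$ the polyhedron $R_{a,g}$ is defined by the functions
$$x_i\quad(\xi_i=0),\qquad \lambda\circ\pi-\beta_{\lambda,e}\quad(\lambda(\eta)=\beta_{\lambda,e}).\tag{3}$$

Prescribe arbitrary integer values for these functions. The first group determines $y_b=\pi(x)_b$ for every $b$ with $\eta_b=0$. Together with the second group, this determines a unique $y$, and $y\in\Gamma_e$. The remaining entry of $x$ in each other block is then determined and integral. So the functions (3) are coordinates on $\Lambda_{a,g}$, and $\xi$ is a smooth vertex.

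Finally, the support of $\eta$ and the set of forms $\lambda$ which are tight at $\eta$ depend only on the corresponding maximal cone of $\Sigma$. Hence the normal cones described by (3) do not depend on $g$. $\square$

## 4. Symmetric lattice points and theorem

Let $P$ be a smooth $n$-dimensional polytope with the origin in its interior, so that all $c_i\ge1$. Put $k_2=4$, and $k_p=2d_p+1$ for $p\ge3$.

**Theorem 4.1:** *Assume $(\mathrm O_n)$. Then:*

1. *If all edges of $P$ have length at least $5$, then $E(P)$ spans $M/2M$.*
2. *$E(4P)$ spans $M/2M$. In particular, every $n$-dimensional smooth Fano polytope is mapped into $[-4,4]^n$ by an integer matrix of odd determinant.*
3. *If $c_i=1$, then there is $m\in E(8P)$ with $l_i(m)=1$.*

*Assume also $(\mathrm O_{n+1})$. Then:*

4. *For every prime $p$, the set $E(k_pP)$ spans $M/pM$.*

*Proof.* A subset of $M$ spans $M/pM$ exactly when no $\nu\in N\setminus pN$ vanishes on it modulo $p$. For parts 1, 2 and 4 we therefore fix such a $\nu$ and look for a symmetric point in $M_1$.

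*Part 1.* Let $p=2$ and $g=1$. For each type choose the model $R(\delta_a)$ of (2) as follows.

| $\gamma_a=\sum_{i\in S_a}c_i$ | $\delta_a$ |
|---|---|
| $1$, which forces $S_a$ to be a singleton | $0$ |
| even | $1$ |
| odd and at least $3$ | $2$ |

In each case $\delta_a\equiv1+\gamma_a\pmod2$ and $\delta_a\le\gamma_a=h_a(0)$. Proposition 3.1 with $d=2$ and $k=5$ gives a polytope $Q\subset P$ which is smooth with respect to $M_1$ and contains the origin.

Choose $m_1\in M_1$. Then $Q-m_1$ is smooth with respect to $M_0$, and $-2m_1$ is a point of $M_0$ in $2(Q-m_1)$. By $(\mathrm O_n)$ there are $m,m'\in Q\cap M_1$ with $m+m'=0$. Thus $m\in E(P)$ and $\nu(m)$ is odd.

*Part 2.* For the polytope $4P$ all $\gamma_a$ are positive multiples of $4$, so all $\delta_a$ equal $1$. The same argument applies with $d=1$ and $k=4$.

Now suppose that $P$ is monotone. Choose $m_1,\dots,m_n\in E(4P)$ which form a basis modulo $2$. The map
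$$N\to\mathbb Z^n,\qquad l\mapsto(l(m_1),\dots,l(m_n))$$
has odd determinant. It sends the vertices $l_i$ of the polar Fano polytope into $[-4,4]^n$.

*Part 3.* By part 2 there is $w\in E(4P)$ with $l_i(w)$ odd, and $|l_i(w)|\le4$. If $l_i(w)=\pm1$ we are done. Otherwise we may assume $l_i(w)=-3$. Consider the slices
$$P_j=4P\cap\{l_i=-4+j\},\qquad j=0,1,2.$$
No vertex of $4P$ has $-4<l_i<0$. So the vertices of $P_j$ are the points $v+je_i^v$, where $v$ runs through the vertices of the facet $P_0$. The three slices are therefore smooth with the same normal fan, and $P_0+P_2=2P_1$.

Since $w\in P_1$, Lemma 2.1 with $q=n-1$ gives lattice points $x\in P_0$ and $x'\in P_2$ with $x+x'=2w$. Put $m=x'-w$. Then $l_i(m)=1$ and $-m=x-w$. As $x$, $x'$ and $-w$ lie in $4P$, both $m$ and $-m$ lie in $8P$.

*Part 4.* By part 2 we may assume $p\ge3$. All edges of $k_pP$ have length greater than $2d_p$. Apply Proposition 3.1 to $k_pP$ with the models of Lemma 3.2, for $g=1$ and $g=-1$. We obtain polytopes $Q_1,Q_{-1}\subset k_pP$ with the same normal fan, which are smooth with respect to $M_1$ and $M_{-1}$ respectively.

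For $k_pP$ we have $h_a(0)\ge k_p>d_p$, so both polytopes contain the origin. Hence
$$0\in(Q_1+Q_{-1})\cap(M_1+M_{-1}).$$
Lemma 2.1 gives $m\in Q_1\cap M_1$ with $-m\in Q_{-1}$. Thus $m\in E(k_pP)$ and $\nu(m)\equiv1\pmod p$. $\square$

**Remark 4.2:** In part 2 we have $h_a\equiv\nu\pmod 2$ on $M$, so the cuts remove no point of $M_1$. Without assuming any conjecture, it follows that
$$Q=\operatorname{conv}\{m\in4P\cap M:\ \nu(m)\text{ is odd}\}$$
is smooth with respect to $M_1$. If $\nu$ is even on $E(4P)$, then this $Q$ is not normal.
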